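# Regulating a Single Item with Negative Externalities: A Short Proof that Simple Policies Suffice

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the sale of a device that harms a third party when it is compromised. A regulator may require the seller to build in security, may fine the owners of compromised devices, or may do both. Chattopadhyay, Feamster, Ferreira, Huang and Weinberg proved that one instrument is always approximately enough. Every policy can be replaced by a *simple* one that keeps $1/8$ of the profit and has at most $40/3$ times the externalities. Their proof is a long case analysis over five policy transformations.

We give a self-contained proof of about a page, based on Markov's inequality and one test on the value distribution. It also gives a stronger statement. For every $\varepsilon\in(0,1/2]$, some simple policy keeps a $(1-\varepsilon)^2/2$ fraction of the profit and has at most $1/\varepsilon^2$ times the externalities. At profit fraction $1/8$, this replaces $40/3$ by $4$.

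## 1 Introduction

When an Internet-connected camera is recruited into a botnet, most of the damage falls on people who neither made it nor bought it. The manufacturer could have shipped a safer product and the owner could have configured it more carefully, but neither has much reason to pay for this. A regulator can act on the manufacturer through a security standard, or on the owner through a fine. Both measures reduce profit, and the best policy may combine them. How much is lost by using only one?

Chattopadhyay et al. [2] introduced a model for this question. They showed that if the profit must be matched exactly, a single instrument can be worse by an unbounded factor. Their main result for general markets [2, Theorem 3] is that a constant-factor loss in both profit and externalities always suffices. That theorem is the subject of this paper.

Our argument fixes a security level $L$ that most purchasers reach under the given policy, and asks whether mandating $L$ is profitable at some price. If it is, we are done. If it is not, then high values are rare, and this fact is used twice. First, many of the original purchasers must be good at securing their own devices, so they still buy under a large fine. Second, a consumer who is bad at security buys under that fine only if her value is high, so such consumers add little risk.

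Our contributions are as follows: (i) we give a short proof of the bicriterion approximation theorem that relies on no result of [2]; (ii) the same proof improves the constants, and gives a tradeoff in which the profit fraction approaches $1/2$ (Theorem 1).

## 2 Related Work

**The Original Proof.** The only earlier proof we are aware of is in [2, Appendix A]. It divides purchasers into three classes by effectiveness. Two nested algorithms then choose among the transformations Inv, Cost$^1$, Blowup, Heavy and Cost$^3_x$. The choice depends on the class sizes, a quantile of effectiveness, and several further tests.

We keep four ideas from that proof:

- A small standard can be absorbed into the fine. Our Observation 1 is a special case of their Inv.
- Standards suit ineffective buyers, while larger fines suit effective ones.
- Giving up part of the margin buys an exponential reduction in risk.
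- Unprofitable standards limit how many risky buyers purchase under a fine. They use this in Heavy and Cost$^3_x$.

Our proof differs in computing both the standard and the fine from the externalities and margin of the given policy, with no quantile of effectiveness. A single tail bound then controls both the profit and the externalities of the fine, and the nested cases disappear.

**Choosing a Regulatory Instrument.** Weitzman [7] compares regulation by prices with regulation by quantities, and Shavell [6] studies the separate and joint use of liability and safety standards. These works concern welfare. The problem here constrains the seller's profit and asks for a guarantee in every market.

**Approximation in Auction Design.** Comparing simple mechanisms with optimal ones is a well-established program [4]. Bounding the tail of a distribution by its best posted-price revenue is a standard step in it [1, 3], and goes with the classical monopoly pricing problem [5]. We apply this step to values net of a production cost.

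## 3 Model

The model is that of [2]. We restate everything that the proof needs.

**Buyers and policies.** A buyer has a *value* $v\ge0$ and an *effectiveness* $k\ge0$. As in [2], these are independent, so the population is a product distribution $D=D_v\times D_k$. A *policy* $s=(y,c,p)\in\mathbb R_+^3$ consists of a fine $y$, a default security level $c$ (which is also the production cost), and a price $p$.

**Definition 1 (Simple Policy).** *Cost policies* are those with $y=0$, and *fine policies* are those with $c=0$. Policies of either kind are called *simple*.

**Utilities.** If the owner spends effort $h\ge0$, her device is compromised with probability $e^{-c-kh}$, in which case she pays $y$. She chooses her effort optimally, so her *loss* is
$$\ell(k,s):=\min_{h\ge0}\big\{h+ye^{-c-kh}\big\}. \tag{1}$$
She purchases exactly when $v\ge p+\ell(k,s)$. The minimizer in (1) is $h^*=0$ if $yk\le e^c$, and $h^*=(\ln(yk)-c)/k$ otherwise. Her *risk* therefore satisfies
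$$\mathrm{risk}(k,s):=e^{-c-kh^*}=\min\Big\{e^{-c},\frac1{yk}\Big\},\qquad y\cdot\mathrm{risk}(k,s)=\frac1k\ \text{ if } h^*>0, \tag{2}$$
where $1/0=\infty$.

**Profits and externalities.** The two objectives are
$$\mathrm{Prof}_D(s):=(p-c)\Pr[\text{purchase under }s],\qquad \mathrm{Ext}_D(s):=\mathbb E\big[\mathrm{risk}(k,s)\mid\text{purchase under }s\big].$$

Only policies with positive profit are of interest. For completeness, set $\mathrm{Ext}_D=0$ for a policy that sells nothing. Then any $s$ with $\mathrm{Prof}_D(s)\le0$ is matched in both objectives by a simple policy with zero profit. If $s$ makes sales, take $(0,c',c')$ with $e^{-c'}=\mathrm{Ext}_D(s)$. If it does not, take $(0,0,p+y)$, which sells nothing because $\ell(k,s)\le y$.

### 3.1 Preliminary Observations

The first observation says that a small standard can be removed cheaply.

**Observation 1.** *For $s=(y,c,p)$, the fine policy $s'=(ye^{-c},0,p)$ has $\mathrm{Prof}_D(s')\ge\mathrm{Prof}_D(s)$ and $\mathrm{Ext}_D(s')=e^c\,\mathrm{Ext}_D(s)$.*

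*Proof.* Problem (1) and the price are the same under both policies, so the same buyers purchase and spend the same effort. The margin rises by $c$, and every risk is multiplied by $e^c$. ∎

The second is the only numerical estimate we need.

**Observation 2.** *For all $z\ge0$, we have $e^z\ge2z+\frac12$.*

*Proof.* $e^z\ge1+z+\frac12z^2=2z+\frac12+\frac12(z-1)^2$. ∎

## 4 Roadmap of the Technical Section

- Section 5 states Theorem 1 and defines a target security level $L$ and a fine policy $f$.
- Section 5.1 proves two lemmas about a single buyer. Lemma 1 says that a low-risk purchaser under $s$ either has a high value or purchases under $f$. Lemma 2 says that a high-risk purchaser under $f$ has a high value.
- Section 5.2 shows that either a cost policy at level $L$ works, or high values are so rare that $f$ works.

## 5 General Distributions: An Approximation

**Theorem 1.** *Let $\varepsilon\in(0,1/2]$. For every population $D=D_v\times D_k$ and every policy $s$, there is a simple policy $s'$ with*
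$$\mathrm{Prof}_D(s')\ge\frac{(1-\varepsilon)^2}{2}\,\mathrm{Prof}_D(s),\qquad \mathrm{Ext}_D(s')\le\frac1{\varepsilon^2}\,\mathrm{Ext}_D(s).$$

Taking $\varepsilon=1/2$ gives the factors $1/8$ and $4$. This implies Theorem 3 of [2], whose factors are $1/8$ and $40/3$. Taking $\varepsilon=2/7$ gives $25/98>1/4$ and $49/4<40/3$, which improves both factors at once.

Fix $s=(y,c,p)$. Let $m:=p-c$ be its margin and $q$ its probability of sale. By Section 3, we may assume that $\mathrm{Prof}_D(s)=mq>0$. If $e^c\le1/\varepsilon^2$, then Observation 1 proves the theorem. So assume from now on that $e^c>1/\varepsilon^2$, which implies $c>1$. Define
$$L:=\ln\frac{\varepsilon}{\mathrm{Ext}_D(s)},\qquad Y:=e^{L+\varepsilon m},\qquad f:=\big(Y,\ 0,\ (1-\varepsilon)m\big).$$
Since $\mathrm{Ext}_D(s)\le e^{-c}<\varepsilon^2$, we have $L>0$.

### 5.1 Who Purchases under the Fine Policy

Call a buyer *safe* if she purchases under $s$ and $\mathrm{risk}(k,s)\le e^{-L}$. Either such a buyer can afford to have the seller provide security $L$, or she is effective enough to provide it herself.

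**Lemma 1.** *Every safe buyer has $v\ge L+m$ or purchases under $f$.*

*Proof.* Let $h$ be her effort under $s$. Being safe means that
$$c+kh\ge L\qquad\text{and}\qquad v\ge m+c+h+y\cdot\mathrm{risk}(k,s).$$
If $h=0$ or $k\le1$, then $v\ge m+c+kh\ge m+L$.

Otherwise $h>0$ and $k>1$, and (2) gives $v\ge m+c+h+1/k$. Under $f$ she can choose effort $(L+\varepsilon m)/k$, which makes her expected fine exactly $1$. Hence
$$(1-\varepsilon)m+\ell(k,f)\ \le\ (1-\varepsilon)m+\frac{L+\varepsilon m}{k}+1\ \le\ m+h+\frac ck+1\ \le\ m+h+c+\frac1k\ \le\ v.$$
The second inequality uses $L\le c+kh$ and $k>1$. The third is $(c-1)(1-1/k)\ge0$. So she purchases under $f$. ∎

Next, let $x(k):=Y\cdot\mathrm{risk}(k,f)$ be a buyer's expected fine under $f$. When it is large, she needs a correspondingly large value to purchase.

**Lemma 2.** *Every buyer with $x(k)>1$ who purchases under $f$ has $v\ge L+x(k)/2$.*

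*Proof.* Write $x=x(k)$, and let $h$ be her effort under $f$, so that $x=Ye^{-kh}$. By (2) we have $x\le1/k$, so $k<1$. Therefore
$$v\ \ge\ h+x\ \ge\ kh+x\ =\ \ln Y-\ln x+x\ \ge\ L+x/2.$$
The last step uses $\ln Y\ge L$ and $x\ge2\ln x$, which is Observation 2 at $z=\ln x$. ∎

### 5.2 A Bicriterion Approximation

*Proof of Theorem 1.* Let $a:=(1-\varepsilon)q/2$. For $z>0$, the cost policy $(0,L,L+z)$ earns $z\Pr[v\ge L+z]$ and gives every buyer risk $e^{-L}=\mathrm{Ext}_D(s)/\varepsilon$. If one of these policies earns at least $ma=\frac{1-\varepsilon}2\mathrm{Prof}_D(s)$, it satisfies the theorem. So we may assume that
$$\Pr[v\ge L+z]<\frac{ma}{z}\qquad\text{for all }z>0. \tag{3}$$
We show that $f$ then satisfies the theorem. Let $Q$ be its probability of sale.

**Profits.** Purchasers under $s$ have mean risk $\varepsilon e^{-L}$. By Markov's inequality, the safe buyers have mass at least $(1-\varepsilon)q=2a$. By (3) with $z=m$, the buyers with $v\ge L+m$ have mass less than $a$. Lemma 1 now gives $Q\ge a$, and so
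$$\mathrm{Prof}_D(f)=(1-\varepsilon)mQ\ \ge\ \frac{(1-\varepsilon)^2}2\,\mathrm{Prof}_D(s).$$

**Externalities.** Let $\pi(k)$ be the probability, over $v\leftarrow D_v$, that the buyer $(v,k)$ purchases under $f$. If $x(k)\le1$, then $x(k)\pi(k)\le\pi(k)$. If $x(k)>1$, then Lemma 2 and (3) with $z=x(k)/2$ give $x(k)\pi(k)\le2ma$. Since $v$ and $k$ are independent and $Q\ge a$,
$$Y\cdot\mathrm{Ext}_D(f)=\frac{\mathbb E_k[x(k)\pi(k)]}{Q}\ \le\ \frac{Q+2ma}{Q}\ \le\ 1+2m.$$
Finally, Observation 2 gives $e^{\varepsilon m}\ge2\varepsilon m+\frac12\ge\varepsilon(1+2m)$. Hence
$$\mathrm{Ext}_D(f)\ \le\ \frac{1+2m}{e^{\varepsilon m}}\,e^{-L}\ \le\ \frac{e^{-L}}{\varepsilon}\ =\ \frac{\mathrm{Ext}_D(s)}{\varepsilon^2}.\qquad∎$$

## 6 Summary

We gave a short proof that regulating only production or only payments is approximately optimal in every market of the model of [2]. A small standard can be folded into the fine. Otherwise the regulator tries the standard $L$, and if it is not profitable enough at any price, the resulting tail bound shows that the explicit fine policy $f$ works.

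Theorem 1 keeps any fraction of the profit below $1/2$ at a constant-factor cost in externalities. By [2, Section 7.1], keeping all of the profit at such a cost is impossible. We do not know which fractions in between can be guaranteed.
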